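\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{addendum}[theorem]{Addendum}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\IP}{\mathbb P}
\newcommand{\IK}{\mathbb K}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\GL}{GL}

\title[Lines on K3 quartics in characteristic 3]{A short proof of the bound of 67 lines on K3 quartic surfaces in characteristic 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{quartic surface, K3 surface, line, characteristic 3, inflection point}
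\subjclass[2020]{14J28, 14N10, 14N25}

\begin{document}

\begin{abstract}
Veniani proved that in characteristic~\(3\) a K3 quartic surface other than the Fermat quartic has at most \(67\) lines. We give a short, self-contained proof. A trace inequality produces a line meeting at least \(15\) others, two binary forms attached to a line control how many lines it meets, and a single count in a well-chosen plane finishes the argument. The same forms also yield Veniani's bound of \(58\) lines for surfaces containing a star.
\end{abstract}

\maketitle

\section{Introduction}

Let \(\IK\) be an algebraically closed field of characteristic~\(3\), and let \(X \subset \IP^3\) be a \emph{K3 quartic surface} over \(\IK\), that is, a quartic with at worst rational double points. We write \(|{\Fn X}|\) for the number of lines on \(X\). Our purpose is to simplify the proof of the best known upper bound for this number.

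\subsection{Background}
Segre~\cite{segre} stated that a smooth complex quartic has at most \(64\) lines. His method was to bound the number of lines meeting a given one by means of the inflection points of plane cubics, and then to add up over four coplanar lines. Rams and Schütt~\cite{RS64} repaired his argument and extended it to all characteristics other than \(2\) and \(3\). Veniani~\cite{V1} then allowed rational double points. Over the complex numbers, the maximum for a singular K3 quartic is now known to be \(52\), by computer-aided work of Degtyarev and Rams~\cite{DR1}.

In characteristic~\(3\) the Fermat quartic
\[
x_0^4+x_1^4+x_2^4+x_3^4=0
\]
has \(112\) lines, the maximum for smooth quartics~\cite{RS112}. Every other smooth quartic has at most \(60\), as Degtyarev~\cite{D} showed using lattice theory and machine computations. For arbitrary K3 quartics, the bound is Veniani's theorem~\cite{V3}, stated below.

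The proof in~\cite{V3}, which is the only one we know, studies the singular fibers of the genus~\(1\) fibration induced by a line. It involves wild ramification, rank computations for the lattices of sixteen quasi-elliptic configurations, eleven configurations of coplanar lines, and a series of computational lemmas on concurrent lines. Surfaces without triangles of lines need a separate lattice-theoretic argument, adapted from~\cite{V1}.

\subsection{Principal results}
We reprove the main theorem of~\cite{V3} without any of these steps.

\begin{theorem}[Veniani; see \S\ref{subsec:proof}] \label{thm:main}
A K3 quartic surface in characteristic~\(3\) is projectively equivalent to the Fermat quartic or contains at most \(67\) lines.
\end{theorem}

We keep Segre's plan of counting in a plane. The main change is that we choose the plane, so that only one count is needed. Three observations make this possible.

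\begin{enumerate}
\item The bound \(22\) for the Picard number forces a surface with at least \(68\) lines to contain a line meeting at least \(15\) others (Lemma~\ref{lem:trace}). This removes the triangle-free case.
\item Next to Segre's form \(R\), which detects inflection points along a line, there is a second form \(T\) that counts the incident lines when \(R\) vanishes identically (\S\ref{subsec:kind}). This replaces the analysis of singular fibers, and treats elliptic and quasi-elliptic lines together.
\item A separable line avoiding the singular points meets lines with \(R=0\) in at most four unramified points (Lemma~\ref{lem:four}). This lets us avoid every plane in which the count would be too large.
\end{enumerate}

Besides standard facts on K3 surfaces and their rational double points, we quote only the Euler number formula and the list of fiber types for genus~\(1\) fibrations. They are used once, in Lemma~\ref{lem:euler}. All computations are carried out in the text.

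A \emph{star} consists of four distinct lines of \(X\) through a smooth point. In~\cite{V3} the following refinement is a step towards the theorem. We do not need it, but it follows quickly from the same tools.

\begin{addendum}[Veniani; see \S\ref{subsec:star}] \label{add:star}
If the surface in Theorem~\ref{thm:main} contains a star, then \(67\) can be replaced by \(58\).
\end{addendum}

The conjecture of~\cite{V3} that \(58\) is the correct bound in general is not settled here.

Several ingredients are not new, although we include their proofs. Lemmas~\ref{lem:eight} and~\ref{lem:euler} and the bound \(5d+3\) of Proposition~\ref{prop:separable} are essentially in~\cite{V1}, the last one going back to~\cite{segre,RS64}. The bounds \(14\) and \(21\) in that proposition, Lemma~\ref{lem:inseparable} and the normal form~\eqref{eq:cuspidal} are from~\cite{V3}. Lemma~\ref{lem:four} takes over the role of a lemma of~\cite{V3} on two intersecting lines of valency greater than~\(18\). The idea of viewing the lines as a spherical code is due to Elkies, as recorded in~\cite[\S3]{RS112}, and it is used for other quartics in~\cite[\S2.3]{DR2}. We combine it with the standard trace inequality behind Welch's bound~\cite{welch}. Proposition~\ref{prop:cuspidal} is an elementary counterpart of the count of sections of a quasi-elliptic fibration in~\cite[\S4]{RS112}; see also~\cite{D}.

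\subsection{Contents of the paper}
Section~\ref{sec:prelim} contains the two counting inequalities and the construction of \(R\) and \(T\). Valencies are estimated in Section~\ref{sec:valency}. The theorem, and then the addendum, are proved in Section~\ref{sec:proof}. Section~\ref{sec:examples} tests the estimates on known surfaces.

\section{Preliminaries} \label{sec:prelim}

\subsection{Lines and singular points}
Let \(f=0\) be the equation of \(X\). The minimal resolution \(Z\) of \(X\) is a K3 surface, so \(\NS(Z)\) is a hyperbolic lattice of rank at most \(22\) (see~\cite{huybrechts}). Let \(H\) be the pullback of the class of a plane. The strict transform \(L\) of a line satisfies \(L^2=-2\) and \(H\cdot L=1\), while \(H^2=4\).

For two distinct lines, \(L\cdot L'=1\) if they meet at a smooth point of \(X\), and \(L\cdot L'=0\) otherwise. Indeed, \(Z\) is obtained by repeatedly blowing up singular points, and the first blow-up separates the lines through such a point. The classes \(4L-H\) are distinct vectors of square \(-36\) in the negative definite lattice \(H^\perp\). Hence \(X\) has finitely many lines.

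\begin{lemma} \label{lem:eight}
A singular point of \(X\) lies on at most \(8\) lines of \(X\).
\end{lemma}
\begin{proof}
Put the point at \([1:0:0:0]\) and write \(f=x_0^2f_2+x_0f_3+f_4\), where \(f_i\) is a form of degree \(i\) in the other variables and \(f_2\neq0\). The lines in question are the common zeros of \(f_2,f_3,f_4\) in \(\IP^2\). These forms have no common factor, as \(f\) is irreducible. So \(f_2\) is prime to \(f_4+lf_3\) for a general linear form \(l\), and Bézout's theorem applies.
\end{proof}

\subsection{Valency}
We use the terminology of~\cite{V1}.

\begin{definition}
The \emph{valency} \(v(\ell)\) of a line \(\ell\subset X\) is the number of other lines of \(X\) meeting \(\ell\) at smooth points of \(X\). The \emph{singularity} \(s(\ell)\) is the number of singular points of \(X\) on \(\ell\).
\end{definition}

\begin{lemma} \label{lem:plane}
If a plane \(\Pi\) cuts \(X\) in four distinct lines \(\ell_1,\dots,\ell_4\), then
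\[
|{\Fn X}| \leq \sum_{i=1}^4 \bigl(v(\ell_i)+4s(\ell_i)\bigr)-8.
\]
\end{lemma}
\begin{proof}
Let \(P\) run over the singular points of \(X\) in \(\Pi\). Each is singular on \(X\cap\Pi\), so it lies on \(n_P\in\{2,3,4\}\) of the lines \(\ell_i\). The four lines themselves contribute \(12-\sum n_P(n_P-1)\) to \(\sum v(\ell_i)\). Any other line meets some \(\ell_i\) at a smooth point of \(X\), or passes through some \(P\). By Lemma~\ref{lem:eight},
\[
|{\Fn X}| \leq 4+\sum_i v(\ell_i)-12+\sum_P n_P(n_P-1)+\sum_P(8-n_P).
\]
Since \(\sum s(\ell_i)=\sum n_P\), the right-hand side equals the asserted bound plus \(\sum(n_P-2)(n_P-4)\), and this sum is not positive.
\end{proof}

\begin{lemma} \label{lem:trace}
If every line of \(X\) has valency at most \(v\), then
\[
|{\Fn X}| \leq 28+\tfrac{14}{5}\,v.
\]
In particular, if \(|{\Fn X}|\geq68\), then some line has valency at least \(15\).
\end{lemma}
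\begin{proof}
Let \(L_1,\dots,L_N\) be the strict transforms of the lines. The real symmetric matrix \(M\) with entries
\[
M_{ij}=-\tfrac14(4L_i-H)\cdot(4L_j-H)=1-4L_i\cdot L_j
\]
has rank at most \(21\), because \(4L_i-H\in H^\perp\). Its diagonal entries are \(9\). In each row at most \(v\) entries are \(-3\), and the remaining ones are \(1\). The Cauchy--Schwarz inequality for the non-zero eigenvalues gives
\[
81N^2=(\tr M)^2\leq 21\tr(M^2)\leq 21N(80+N+8v).
\]
This is the claimed inequality. For \(v=14\) it reads \(N\leq67.2\).
\end{proof}

\subsection{Lines of the first and second kind} \label{subsec:kind}
Take coordinates \(x_0,x_1,y,z\) in which a given line \(\ell\subset X\) is \(y=z=0\). Then
\[
f\equiv y\,\alpha(x_0,x_1)+z\,\beta(x_0,x_1) \pmod{(y,z)^2},
\]
where \(\alpha,\beta\) are cubic forms whose common zeros are the singular points of \(X\) on \(\ell\). Removing their greatest common divisor leaves coprime forms \(\alpha_0,\beta_0\) of some degree \(d\), the \emph{degree} of \(\ell\). Thus
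\begin{equation} \label{eq:sd}
s(\ell)\leq 3-d.
\end{equation}

To a point \(P=[u]\) of \(\ell\), with \(u\in\IK^2\), we attach the plane
\[
\Pi_P\colon \alpha_0(u)y+\beta_0(u)z=0.
\]
This defines a map \(\tau\) of degree \(d\) from \(\ell\) to the pencil of planes through~\(\ell\). Write \(X\cap\Pi_P=\ell+C_P\), and call \(C_P\) the \emph{residual cubic}. If \(X\) is smooth at \(P\), then \(\Pi_P\) is its tangent plane. So the lines through \(P\) other than \(\ell\) are components of \(C_P\), and their number \(v_P\) is at most \(3\). We have \(v(\ell)=\sum v_P\), summed over the smooth points of \(X\) on \(\ell\). If \(d=0\), there is only one plane \(\Pi_P\), and \(v(\ell)\leq3\).

Assume now \(d\geq1\). In coordinates \((\xi,w)\in\IK^2\times\IK\) on \(\Pi_P\), the cubic \(C_P\) has equation
\[
g_u(\xi,w)=w^{-1}f\bigl(\xi,\,w\beta_0(u),\,-w\alpha_0(u)\bigr)=\sum_{k=0}^3 w^k g_k(u;\xi),
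\]
where \(g_k\) has degree \((k+1)d\) in \(u\) and degree \(3-k\) in \(\xi\). Here
\[
g_0(u;\xi)=\beta_0(u)\alpha(\xi)-\alpha_0(u)\beta(\xi).
\]
In particular \(P\in C_P\) and \(\ell\not\subset C_P\). If \(d=3\), then \(C_P\) cuts on \(\ell\) the fiber of \(\tau\) through \(P\).

By Euler's relation, the differential of \(g_u\) at \((u,0)\) vanishes on \((u,0)\). It can therefore be written as
\[
a(u)\det(u,\xi)+b(u)\,w, \qquad \deg a=d+1,\quad \deg b=2d+2.
\]
Choose a pair \(\eta(u)\) of forms of degree \(2d+1\) with \(\det(u,\eta(u))=-b(u)\). The differential vanishes on \((\eta(u),a(u))\), so
\begin{equation} \label{eq:RT}
g_u\bigl(\lambda u+\mu\eta(u),\,\mu a(u)\bigr)=\lambda\mu^2R(u)+\mu^3T(u)
\end{equation}
for two binary forms \(R\) and \(T\) with
\[
\deg R=5d+3,\qquad \deg T=7d+3.
\]
Another choice of \(\eta\) preserves \(R\) and adds a multiple of \(R\) to \(T\). Linear changes of \((x_0,x_1)\) and of \((y,z)\) only rescale \(a\), \(b\), \(R\) and, if \(R=0\), also \(T\). In terms of the vectors \(p(u)=(u,0,0)\) and \(\nu(u)=(\eta,a\beta_0,-a\alpha_0)\) of \(\IK^4\), equation~\eqref{eq:RT} becomes
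\begin{equation} \label{eq:contact}
f(\lambda p+\mu\nu)=a\,(\lambda\mu^3R+\mu^4T).
\end{equation}

The condition \(a(P)\neq0\) says that \(C_P\) is smooth at \(P\) and transverse to~\(\ell\). In that case \(p\) and \(\nu\) span the tangent line of \(C_P\) at \(P\), and \(R(P)=0\) says that this line has contact of order at least \(3\) with \(C_P\) at \(P\).

\begin{definition}
A line of positive degree is \emph{separable} if \(a\neq0\), and \emph{inseparable} otherwise. A separable line is of the \emph{first kind} if \(R\neq0\), and of the \emph{second kind} if \(R=0\). An inseparable line is \emph{cuspidal} if \(b=0\).
\end{definition}

We need these forms near a smooth point \(P\) of \(X\) on \(\ell\). Arrange that \(P=[1:0:0:0]\) and \(\Pi_P=\{z=0\}\), and put \(x_0=1\), \(x_1=x\). Then \(\beta\) and \(\beta_0\) are units at \(P\), and the plane attached to the point \(x\) of \(\ell\) is \(z=\tau(x)y\), with \(\tau=-\alpha/\beta\). Set \(h(x,y,t)=y^{-1}f(1,x,y,ty)\). For \(u=(1,x)\) we have
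\[
g_u\bigl((1,x+\varepsilon),w\bigr)=\beta_0(u)\,h\bigl(x+\varepsilon,\,\beta_0(u)w,\,\tau(x)\bigr).
\]
Up to units at \(P\), which we ignore, \(a\) and \(b\) are thus the linear coefficients of
\begin{equation} \label{eq:local}
h\bigl(x+\varepsilon,y,\tau(x)\bigr)=a\varepsilon+by+q(\varepsilon,y)+c(\varepsilon,y).
\end{equation}
Here \(q=q_0\varepsilon^2+q_1\varepsilon y+q_2y^2\) and \(c\) is a cubic form; all coefficients are functions of \(x\). As \(\eta\) differs from \((0,-b)\) by a multiple of \(u\), we get
\begin{equation} \label{eq:localRT}
R=q(-b,a), \qquad\text{and}\qquad T=c(-b,a)\ \text{ if } R=0.
\end{equation}

Differentiating \(h(x,0,\tau)=\alpha+\tau\beta=0\) gives \(a=h_x(x,0,\tau)=-\beta\tau'\). So \(\ell\) is separable exactly when \(\tau\) is, and \(P\) is a ramification point of \(\tau\) exactly when \(a(P)=0\). Since \(\tau'\) is a unit multiple of \(a\), the chain rule applied to \(a\) and to \(b=h_y(x,0,\tau)\) yields
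\begin{equation} \label{eq:derivatives}
a'\equiv 2q_0,\qquad b'\equiv q_1 \pmod a.
\end{equation}

Finally, \(v_P\) is the number of directions \([\varepsilon:y]\), with \(y\neq0\), on which the linear, quadratic and cubic parts of~\eqref{eq:local} all vanish at \(x=0\).

\begin{lemma} \label{lem:orders}
Let \(\ell\) be separable and let \(P\in\ell\) be a smooth point of \(X\). If \(\ell\) is of the first kind, then \(v_P\leq\ord_PR\). If \(\ell\) is of the second kind, then \(T\neq0\) and \(v_P\leq\ord_PT\).
\end{lemma}
\begin{proof}
If \(R=T=0\), then~\eqref{eq:contact} gives a line of \(X\) other than \(\ell\) through the general point of \(\ell\). This is impossible, as \(X\) has finitely many lines.

Suppose that \(a,b\) do not both vanish at \(P\). The only candidate for a line is then the direction \([-b:a]\), and the inequalities follow from~\eqref{eq:localRT}. Suppose that \(a(P)=b(P)=0\). Then \(c(-b,a)\) has order at least \(3\geq v_P\). The function \(q(-b,a)\) has order at least \(2\). If \(v_P=3\), then \(q\) vanishes identically at \(P\), and the order is at least \(3\).
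\end{proof}

\subsection{Genus 1 fibrations}
We quote the following facts about a genus~\(1\) fibration on a K3 surface in characteristic~\(3\); see~\cite[Chapter~V]{CD} and~\cite{RuS}. Let \(e(F)\) be the Euler number of a fiber \(F\).
\begin{itemize}
\item If the fibration is elliptic, then \(\sum_F e(F)\leq24\). All fibers have \(e\geq0\), reducible fibers have \(e\geq2\), and non-reduced fibers have \(e\geq6\).
\item If it is quasi-elliptic, then \(\sum_F(e(F)-2)=20\). The fibers have type \(\mathrm{II}\), \(\mathrm{IV}\), \(\mathrm{IV}^*\) or \(\mathrm{II}^*\). Thus all fibers have \(e\geq2\), reducible fibers have \(e\geq4\), and non-reduced fibers have \(e\geq8\).
\end{itemize}

\begin{lemma} \label{lem:euler}
A line \(\ell\) of degree \(3\) with \(v(\ell)\geq13\) lies in a plane that cuts \(X\) in four distinct lines.
\end{lemma}
\begin{proof}
As \(\alpha,\beta\) are coprime, the residual cubics form a pencil without base points. Its general member is integral, because \(X\) has finitely many lines. It therefore pulls back to a genus~\(1\) fibration on \(Z\). Let \(n_F\) be the number of distinct lines in the cubic corresponding to a fiber \(F\), so that \(v(\ell)=\sum n_F\).

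Suppose that \(n_F\leq2\) for all \(F\). If \(n_F=1\), then \(F\) contains a \((-2)\)-curve and is reducible. If \(n_F=2\), then the cubic contains a double line and \(F\) is non-reduced. Hence \(2n_F\leq e(F)\) in the elliptic case, and \(2n_F\leq e(F)-2\) in the quasi-elliptic case. Summing gives \(v(\ell)\leq12\), a contradiction.
\end{proof}

\section{Bounds on the valency} \label{sec:valency}

Table~\ref{tab:valency} collects the bounds for lines that are not cuspidal. Its last column follows from~\eqref{eq:sd}.

\begin{table}[ht]
\centering
\caption{Upper bounds for a line that is not cuspidal.}
\label{tab:valency}
\begin{tabular}{lccc}
\toprule
line & degree & \(v\) & \(v+4s\) \\
\midrule
first kind  & \(3,\ 2,\ 1\) & \(18,\ 13,\ 8\)  & \(18,\ 17,\ 16\) \\
second kind & \(3,\ 2,\ 1\) & \(21,\ 14,\ 10\) & \(21,\ 18,\ 18\) \\
inseparable & \(3\) & \(12\) & \(12\) \\
\(\tau\) constant & \(0\) & \(3\) & \(15\) \\
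\bottomrule
\end{tabular}
\end{table}

\subsection{Separable lines}

\begin{lemma} \label{lem:ramified}
Let \(\ell\) be of the second kind, and let \(P\in\ell\) be a smooth point of \(X\) with \(\ord_Pa\in\{1,4\}\). Then \(\ord_PT\geq v_P+3\).
\end{lemma}
\begin{proof}
Put \(i=\ord_Pa\) and \(j=\ord_Pb\). By~\eqref{eq:derivatives}, and because \(2=-1\),
\[
0=R=q_0b^2-q_1ab+q_2a^2\equiv-b\,(ab)' \pmod{(ab^2,\,a^2)}.
\]
Suppose that \((i,j)\) is \((1,0)\), \((4,0)\) or \((4,1)\). Then \(3\nmid i+j\), so \(b(ab)'\) has order exactly \(i+2j-1\). This is less than both \(i+2j\) and \(2i\), a contradiction.

If \(i=4\), we conclude that \(j\geq2\). So \(T=c(-b,a)\) has order at least \(6\geq v_P+3\).

If \(i=1\), then \(j\geq1\) and \(\ord_PT\geq3\). By~\eqref{eq:derivatives}, the value of \((-b/x,a/x)\) at \(P\) is \(\delta=(-q_1,2q_0)\), with \(q_0(P)\neq0\). Dividing \(R=0\) by \(x^2\) and evaluating at \(P\), we find
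\[
0=q(\delta)=-q_0(q_1^2-4q_0q_2).
\]
So \(\delta\) is a double root of \(q\) at \(P\), and \(v_P\leq1\). If \(v_P=1\), then also \(c(\delta)=0\) at \(P\), whence \(\ord_PT\geq4\).
\end{proof}

\begin{proposition} \label{prop:separable}
Let \(\ell\) be a separable line of degree \(d\). If \(\ell\) is of the first kind, then \(v(\ell)\leq5d+3\). If \(\ell\) is of the second kind, then \(v(\ell)\leq10\), \(14\), \(21\) for \(d=1\), \(2\), \(3\) respectively; moreover, \(v(\ell)\leq12\) if \(\tau\) has more than two ramification points.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:orders} gives \(v(\ell)\leq5d+3\) for the first kind and \(v(\ell)\leq7d+3\) for the second. Each point as in Lemma~\ref{lem:ramified} lowers the latter bound by \(3\).

If \(d=2\), then \(\tau\) has two ramification points, and \(\tau'\) has a simple zero at each. By~\eqref{eq:sd}, at least one of them is a smooth point of \(X\). Hence \(v(\ell)\leq17-3\).

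If \(d=3\), then \(X\) is smooth along \(\ell\) and \(\deg a=4\). In characteristic~\(3\) the power series \(\tau'\) has no term in \(x^2\), so \(a\) has no zero of order \(2\). The orders of its zeros are therefore \((4)\), \((3,1)\) or \((1,1,1,1)\). We get \(v(\ell)\leq24-3\) in the first two cases and \(v(\ell)\leq24-12\) in the last.
\end{proof}

\subsection{Inseparable lines}
An inseparable map of degree at most \(3\) between projective lines is a Möbius function of \(x^3\). Thus a line is inseparable if and only if \(\alpha\) and \(\beta\) form a basis of \(\langle x_0^3,x_1^3\rangle\). Such a line has degree \(3\), and~\eqref{eq:derivatives} gives
\begin{equation} \label{eq:q-insep}
q=y\,(b'\varepsilon+q_2y).
\end{equation}

\begin{lemma} \label{lem:inseparable}
An inseparable line \(\ell\) that is not cuspidal has \(v(\ell)\leq12\).
\end{lemma}
\begin{proof}
If \(b(P)\neq0\), the linear part \(by\) of~\eqref{eq:local} shows that \(v_P=0\). At a simple zero of \(b\), equation~\eqref{eq:q-insep} gives \(v_P\leq1\). At a multiple zero, \(v_P\leq3\). In all cases \(v_P\leq\frac32\ord_Pb\), and \(\deg b=8\).
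\end{proof}

Table~\ref{tab:valency} is now established. We record the form in which it is used.

\begin{corollary} \label{cor:weights}
Let \(\ell\) be a line that is not cuspidal. Either \(v(\ell)+4s(\ell)\leq18\), or \(\ell\) is a line of the second kind with \(s(\ell)=0\) and \(19\leq v(\ell)\leq21\), and \(\tau\) has degree \(3\) and at most two ramification points. \qed
\end{corollary}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

We first dispose of cuspidal lines by a direct count. On the remaining surfaces we look for a plane to which Lemma~\ref{lem:plane} can be applied.

\subsection{Cuspidal case}

\begin{proposition} \label{prop:cuspidal}
If \(X\) contains a cuspidal line \(\ell\), then \(X\) is projectively equivalent to the Fermat quartic or \(|{\Fn X}|\leq58\).
\end{proposition}
\begin{proof}
By~\eqref{eq:q-insep} we have \(q=q_2y^2\), so \(v_P>0\) only at zeros of \(q_2\). Up to a unit, \(q_2\) is the form \(g_2(u;u)\) of degree \(10\). This form is not zero, since otherwise every \(C_P\) would be a union of lines. As \(X\) is smooth along \(\ell\), at most \(30\) other lines meet \(\ell\).

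We may assume that \(\alpha=x_0^3\) and \(\beta=x_1^3\). Let \(y^2\gamma_0+yz\gamma_1+z^2\gamma_2\) be the part of \(f\) of degree \(2\) in \((y,z)\). Then
\[
0=b(x_0,x_1)=x_1^6\gamma_0-x_0^3x_1^3\gamma_1+x_0^6\gamma_2.
\]
The \(\gamma_i\) are quadratic forms in \(x_0,x_1\), so the three summands share no monomial and all vanish. Therefore
\begin{equation} \label{eq:cuspidal}
f=yx_0^3+zx_1^3+x_0A(y,z)+x_1B(y,z)+D(y,z)
\end{equation}
with cubic forms \(A,B\) and a quartic form \(D\).

A line disjoint from \(\ell\) has equations \(x_0=r_1y+r_2z\), \(x_1=r_3y+r_4z\). Substitute these into~\eqref{eq:cuspidal}. The coefficients of \(y^4\), \(yz^3\), \(y^3z\), \(z^4\) and \(y^2z^2\) give the conditions
\[
r_i^3=\Lambda_i(r)\quad(i=1,\dots,4),\qquad \Lambda_0(r)=0,
\]
where the \(\Lambda_i\) are polynomials of degree at most \(1\) in \(r=(r_1,\dots,r_4)\). If \(\Lambda_0\) is a non-zero constant, there are no solutions. If it is not constant, use it to eliminate one unknown. The cubes of the other three are then equal to polynomials of degree at most \(1\) in those three, which leaves at most \(27\) solutions. So \(|{\Fn X}|\leq1+30+27=58\) unless \(\Lambda_0=0\).

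The coefficients of \(\Lambda_0\) are those of \(y^2z\) and \(yz^2\) in \(A\) and \(B\), and that of \(y^2z^2\) in \(D\). If they all vanish, then \(f=\sum m_{ij}x_i^3x_j\), where \(x_2=y\) and \(x_3=z\). All second derivatives of such a form are zero. A singular point would thus have multiplicity at least \(3\), so \(X\) is smooth. Since \(\partial_jf=\sum_i m_{ij}x_i^3\) and \(f=\sum_j x_j\partial_jf\), the matrix \(M=(m_{ij})\) is invertible.

We finish with Lang's classical argument~\cite{lang}. A coordinate change \(S\in\GL_4\) replaces \(M\) by \({}^tS^{(3)}MS\), where \(S^{(3)}\) is obtained by cubing the entries of~\(S\). The differential of this orbit map at the identity is left multiplication by \(M\), which is bijective. So the orbit of every invertible matrix is open. As \(\GL_4\) is irreducible, there is only one such orbit. It contains the identity matrix, which defines the Fermat quartic.
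\end{proof}

\subsection{Choosing a plane}

\begin{lemma} \label{lem:four}
Let \(\ell\) be a separable line of degree \(3\). At most four unramified points of \(\ell\) lie on a line \(m\neq\ell\) of the second kind.
\end{lemma}
\begin{proof}
Let \(P\) be such a point. Since \(a(P)\neq0\), the curve \(X\cap\Pi_P\) has a node at \(P\) with branches \(\ell\) and \(m\). So the residual cubic of \(m\) in \(\Pi_P\) is smooth at \(P\), with tangent line \(\ell\). Apply~\eqref{eq:contact} to \(m\), using an affine parameter \(t\) on \(m\) that vanishes at \(P\). As \(m\) is of the second kind, we obtain an identity
\[
f\bigl(\lambda p(t)+\mu\nu(t)\bigr)=\mu^4\theta(t),
\]
in which \(p(t)\) parametrizes \(m\), and \(p(0)\), \(\nu(0)\) span \(\ell\). Thus \(\lambda,\mu\) are coordinates on \(\ell\), and \(\mu\) vanishes at \(P\).

Differentiate at \(t=0\). Along \(\ell\) the gradient of \(f\) is \((0,0,\alpha,\beta)\), so
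\[
l_1\alpha+l_2\beta=\theta'(0)\,\mu^4,
\]
where the linear forms \(l_1,l_2\) are the last two coordinates of \(\lambda p'(0)+\mu\nu'(0)\). They are not both zero, because \(m\neq\ell\). As \(\alpha,\beta\) are coprime cubics, the left-hand side is not zero. Hence \(\mu^4\) belongs to the space
\[
J=\langle x_0\alpha,\ x_1\alpha,\ x_0\beta,\ x_1\beta\rangle.
\]

Suppose this happens at five points. A linear functional vanishing on \(J\), evaluated on \((c_0x_0+c_1x_1)^4\), is then a quartic form in \((c_0,c_1)\) with five zeros, so it is zero. Thus \(J\) contains all fourth powers of linear forms. In characteristic~\(3\) these span \(\langle x_0^4,x_0^3x_1,x_0x_1^3,x_1^4\rangle\), which must equal \(J\) since \(\dim J\leq4\). So none of the four generators of \(J\) involves \(x_0^2x_1^2\). This means that \(\alpha,\beta\in\langle x_0^3,x_1^3\rangle\), contrary to the separability of \(\ell\).
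\end{proof}

\begin{lemma} \label{lem:goodplane}
Let \(\ell\) be a line that is not cuspidal, with \(v(\ell)\geq19\). Some plane cuts \(X\) in \(\ell\) and three further distinct lines, none of which is of the second kind.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:weights}, \(\ell\) is of the second kind, it has degree \(3\), and at most two planes through \(\ell\) are branch points of \(\tau\). These planes contain at most \(6\) lines besides \(\ell\). The remaining lines meeting \(\ell\), of which there are at least \(13\), occupy at least five other planes. By Lemma~\ref{lem:four}, one of these planes contains no line of the second kind besides \(\ell\).

Its residual cubic is the sum of a line \(m\) and a conic, and it meets \(\ell\) transversally in three distinct points. Let \(P\) be one of the two that are not on \(m\). Since \(R(P)=0\), the tangent line at \(P\) has contact of order at least \(3\) with the conic, so it is a component of the conic. The cubic therefore consists of three lines. They are distinct, because they meet \(\ell\) in distinct points.
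\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}} \label{subsec:proof}
Suppose that \(|{\Fn X}|\geq68\) and that \(X\) is not projectively equivalent to the Fermat quartic. By Proposition~\ref{prop:cuspidal}, no line is cuspidal. Let \(\ell\) be a line of maximal valency. Lemma~\ref{lem:trace} gives \(v(\ell)\geq15\), so \(\ell\) has degree \(3\) by Table~\ref{tab:valency}.

If \(v(\ell)\leq18\), then every line satisfies \(v+4s\leq18\) by Corollary~\ref{cor:weights}. Applying Lemma~\ref{lem:plane} to the plane of Lemma~\ref{lem:euler}, we get
\[
|{\Fn X}|\leq4\cdot18-8=64.
\]

If \(v(\ell)\geq19\), we use the plane of Lemma~\ref{lem:goodplane} instead. By Corollary~\ref{cor:weights}, \(v+4s\) is at most \(21\) for \(\ell\) and at most \(18\) for the other three lines. Hence
\[
|{\Fn X}|\leq21+3\cdot18-8=67.
\]
Both cases contradict our assumption. \qed

\subsection{Star case} \label{subsec:star}
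We now prove Addendum~\ref{add:star}. By Proposition~\ref{prop:cuspidal}, we may assume that no line is cuspidal. Choose affine coordinates \(x,y,z\) with origin at the center \(P\) of the star and tangent plane \(z=0\). Then
\[
f=zF(x,y,z)+G(x,y),\qquad F(x,y,0)=1+F_1+F_2+F_3,
\]
where \(F_i\) is a binary form of degree \(i\) and \(G\) is a square-free quartic form. The section \(z=0\) is singular only at \(P\), so the four lines of the star avoid the singular points of \(X\). Each has valency at most \(21\). By Lemma~\ref{lem:plane}, it suffices to show that their valencies add up to at most \(66\).

Move one of them, \(\ell\), to \(y=z=0\) by a linear change of \(x,y\), and write
\begin{gather*}
G=y\,(G_0x^3+G_1x^2y+G_2xy^2+G_3y^3),\\
F_1=l_0x+l_1y,\qquad F_2=e_0x^2+e_1xy+e_2y^2.
\end{gather*}
Then \(h=tF(x,y,ty)+G/y\), and \(\tau=-G_0x^3/F(x,0,0)\) has order \(3\). The coefficients in~\eqref{eq:local} are
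\begin{gather*}
a=(l_0+2e_0x)\tau,\qquad b=G_1x^2+(l_1+e_1x)\tau+O(x^5),\\
q_0=e_0\tau,\qquad q_1=2G_1x+e_1\tau+O(x^4),\qquad q_2=G_2x+O(x^3).
\end{gather*}

\emph{Suppose that \(F_1\neq0\).} Then \(l_0\neq0\) for at least three of the four lines. For such a line, \(\ord_Pa=3\) and
\[
R=l_0G_1^2\,x^3\tau+O(x^7).
\]
If \(\ell\) is of the first kind, then \(\ord_PR\geq6\), and Lemma~\ref{lem:orders} gives \(v(\ell)\leq18-6+3=15\). If \(\ell\) is of the second kind, then \(G_1=0\), so \(\ord_Pb\geq3\) and \(\ord_PT\geq9\). Applying Lemma~\ref{lem:ramified} to the remaining simple zero of \(a\), we get \(v(\ell)\leq24-9+3-3=15\). The sum of the valencies is thus at most \(21+3\cdot15=66\).

\emph{Suppose that \(F_1=0\).} Now \(b-2xq_1=-e_1x\tau+O(x^5)\), and so
\[
R=e_0\tau\bigl(b(b-2xq_1)+e_0x^2\tau q_2\bigr)=e_0(e_0G_2-e_1G_1)\,x^3\tau^2+O(x^{10}).
\]
If \(e_0=0\), then \(\ell\) is inseparable and \(v(\ell)\leq12\). If \(\ell\) is of the first kind, then \(v(\ell)\leq18-9+3=12\). Hence \(v(\ell)>12\) implies
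\begin{equation} \label{eq:star}
e_0\neq0\qquad\text{and}\qquad e_0G_2=e_1G_1.
\end{equation}

Assume that three of the lines have valency greater than \(12\), and let the fourth be \(x=z=0\). The three lines are then \(y=\rho x\), \(z=0\), where \(\rho\) runs over the roots of the cubic \(G(1,y)=k_3y^3+k_2y^2+k_1y+k_0\). Put \(\varphi(y)=F_2(1,y)\). After the substitution \(y\mapsto y+\rho x\) we have
\[
G_1=k_2,\qquad G_2=k_3,\qquad e_0=\varphi(\rho),\qquad e_1=\varphi'(\rho).
\]
By~\eqref{eq:star}, the polynomial \(k_3\varphi-k_2\varphi'\) of degree at most \(2\) has three roots, so it is zero. As \(k_3\neq0\), this forces \(\varphi=0\), which contradicts \(e_0\neq0\). The sum of the valencies is therefore at most \(2\cdot21+2\cdot12=66\). \qed

\section{Examples} \label{sec:examples}

The following known surfaces show that three of the intermediate estimates are sharp. They play no part in the proofs.

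\begin{example}
Each of the \(112\) lines of the Fermat quartic has valency \(30\) (see~\cite{RS112}). Since \(28+\frac{14}{5}\cdot30=112\), equality holds in Lemma~\ref{lem:trace}.
\end{example}

\begin{example}
By~\cite[\S5]{V3}, the surface
\[
x_1^3x_2-x_1x_2^3+x_0^3x_3-x_0x_3^3=\kappa\,x_0^2x_1x_2
\]
is smooth and has \(58\) lines for general \(\kappa\in\IK\). The line \(x_0=x_1=0\) is cuspidal, so the bound of Proposition~\ref{prop:cuspidal} is attained.
\end{example}

\begin{example}
In affine coordinates, one of the surfaces of~\cite[\S3]{V3} has the equation
\[
y(x^2+x^3)+z+yz+x^2z^2+(1+x)y^2z-z^3+y^4=0.
\]
For the line \(y=z=0\) we find \(\tau=-x^2-x^3\) and
\[
a=2x,\quad b=\tau+x^2\tau^2,\quad q_0=1,\quad q_1=2x\tau^2,\quad q_2=(1+x)\tau-\tau^3.
\]
Thus \(R=\tau(\tau+x^2+x^3)=0\). The form \(T=-b^3+\tau^2ab^2-\tau a^2b+a^3\) has a triple zero at the origin, where \(v_P=0\), and \(21\) further zeros counted with multiplicity. By~\cite{V3} the valency of this line is exactly \(21\), the bound of Proposition~\ref{prop:separable}.
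\end{example}

\begin{thebibliography}{99}

\bibitem{CD}
F.~R. Cossec and I.~V. Dolgachev, \emph{Enriques surfaces I}, Progress in Mathematics 76, Birkhäuser, Boston, 1989.

\bibitem{D}
A.~Degtyarev, \emph{Lines in supersingular quartics}, arXiv:1604.05836.

\bibitem{DR1}
A.~Degtyarev and S.~Rams, \emph{Lines on K3-quartics via triangular sets}, arXiv:2301.04127.

\bibitem{DR2}
A.~Degtyarev and S.~Rams, \emph{On large configurations of lines on quartic surfaces}, arXiv:2506.22733.

\bibitem{huybrechts}
D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, Cambridge, 2016.

\bibitem{lang}
S.~Lang, \emph{Algebraic groups over finite fields}, Amer. J. Math. \textbf{78} (1956), 555--563.

\bibitem{RS64}
S.~Rams and M.~Schütt, \emph{64 lines on smooth quartic surfaces}, Math. Ann. \textbf{362} (2015), 679--698.

\bibitem{RS112}
S.~Rams and M.~Schütt, \emph{112 lines on smooth quartic surfaces (characteristic 3)}, Q. J. Math. \textbf{66} (2015), 941--951.

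\bibitem{RuS}
A.~N. Rudakov and I.~R. Shafarevich, \emph{Surfaces of type K3 over fields of finite characteristic}, J. Soviet Math. \textbf{22} (1983), 1476--1533.

\bibitem{segre}
B.~Segre, \emph{The maximum number of lines lying on a quartic surface}, Quart. J. Math. Oxford Ser. \textbf{14} (1943), 86--96.

\bibitem{V1}
D.~C. Veniani, \emph{The maximum number of lines lying on a K3 quartic surface}, Math. Z. \textbf{285} (2017), 1141--1166.

\bibitem{V3}
D.~C. Veniani, \emph{Lines on K3 quartic surfaces in characteristic 3}, Manuscripta Math. \textbf{167} (2022); arXiv:1608.04209.

\bibitem{welch}
L.~R. Welch, \emph{Lower bounds on the maximum cross correlation of signals}, IEEE Trans. Inform. Theory \textbf{20} (1974), 397--399.

\end{thebibliography}

\end{document}
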